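\documentclass[11pt, letterpaper, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm, amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\Delta}
\newcommand{\pD}{\partial\Delta}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Kan replacement of simplicial manifolds by subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhu's theorem that local Kan simplicial manifolds have a functorial weak Kan replacement, and use it to extend local Lie groupoids to Lie $2$-groupoids. Our replacement is defined in one step, and it is Kan rather than only weak Kan. A change of construction is necessary: the original iterated push-out need not consist of manifolds.
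\end{abstract}
\maketitle

\section{Introduction}

An infinitesimal symmetry can be integrated in two stages, first to a local symmetry and then to a global one. Direct integration has been studied by Getzler \cite{getzler} and Henriques \cite{henriques} for $L_\infty$-algebras, and by Crainic--Fernandes \cite{cf} and Tseng--Zhu \cite{tz} for Lie algebroids. This paper concerns the second stage. A local Lie groupoid need not extend to a Lie groupoid; see Fernandes--Michiels \cite{fm}. Zhu \cite{zhu} proposed to extend it to a higher groupoid instead, by a Kan replacement of its nerve, and applied this to Lie algebroids in \cite{lie2}.

We first fix the language. Manifolds are second countable and, as in \cite{zhu}, their components may have different finite dimensions. We write $\D[m]$, $\pD[m]$ and $\La[m,j]$ for the simplex, its boundary and its horns. For a finite simplicial set $S$ and a simplicial manifold $X$, the set $\hom(S,X)$ lies in a product of the $X_k$, with one factor for each non-degenerate simplex of $S$. A map between subsets of manifolds is \emph{smooth} if it extends locally to a smooth map. A subset \emph{is a manifold} if it is diffeomorphic to one, that is, if it is an embedded submanifold.

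\begin{defi}
A simplicial manifold $X$ is \emph{local Kan} if, for all $m\ge1$ and $0\le j\le m$, the horn projection
\begin{equation}\label{eq:horn}
X_m\to\hom(\La[m,j],X)
\end{equation}
is a submersion of manifolds. It is \emph{Kan} if these maps are also surjective. A \emph{(local) Lie $n$-groupoid} is a (local) Kan simplicial manifold for which \eqref{eq:horn} is injective and \'etale whenever $m>n$.
\end{defi}

The conditions below dimension $m$ already make the target of \eqref{eq:horn} a manifold, because $\La[m,j]$ is built from a vertex by filling horns of lower dimension.

Call $S$ \emph{collapsible} if it is built from a point by filling finitely many embedded horns. Zhu calls $Y$ \emph{weak Kan} if (A) it is a simplicial manifold, (B) $\hom(S,Y)$ is a manifold for all collapsible $S$, and (C) its horn projections are surjective. The main theorem of \cite{zhu} provides a replacement functor from local Kan to weak Kan simplicial manifolds. We prove it in the following stronger form.

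\begin{thm}\label{thm:main}
There is a functor $K$ from local Kan simplicial manifolds to Kan simplicial manifolds. In particular $K(X)$ is weak Kan. It comes with a natural embedding $\iota:X\to K(X)$, which is the identity on vertices and induces a weak homotopy equivalence $C^\infty(U,X)\to C^\infty(U,K(X))$ for every connected manifold $U$.
\end{thm}

Our functor is not the one of \cite{zhu}. That functor, $Kan$, is an infinite sequence of push-outs, and \cite[Proposition-Definition 2.3]{zhu} asserts (A)--(C) for it. For that particular functor (A) and (B) can fail, as we show in Proposition \ref{prop:example}. So the construction has to change along with the proof.

An $n$-simplex of $K(X)$ is a subdivision of the $n$-simplex together with a map from its barycentric subdivision to $X$. A horn is then a subdivided disc, and we fill it by flattening it with one affine map. This needs no iteration, no inductive decomposition of mapping spaces, and no invertibility assumption on $X$. The whole proof of the Kan conditions, and so of (A)--(C), consists of Lemmas \ref{lemma:contr} and \ref{lemma:formula} and Proposition \ref{prop:kan}. Proposition \ref{prop:we} treats $\iota$. The rest of the paper contains the example and recovers for $K$ the results of \cite{zhu} on $2$-truncation and Morita equivalence.

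The construction is a variant of Kan's functor $\Ex$ \cite{kan}, and the filler imitates the proof that a singular complex is Kan. Kan's $\Ex^\infty$ gives a replacement in simplicial sheaves (see for example \cite[Section 3]{zeng}), but its colimit leaves the category of manifolds. We take a disjoint union over all subdivisions instead. Lemma \ref{lemma:contr} is a local version of known facts: see \cite[Lemma 2.4]{henriques} for collapsible sets, and compare \cite[Section 4.2.1]{nss} and \cite[Lemma 2.1]{trent} for anodyne extensions and retracts. We include its proof.

\section{Definition}

We begin with the only differential geometry that Theorem \ref{thm:main} needs. A simplicial set is called \emph{contractible} if its realization is.

\begin{lemma}\label{lemma:contr}
Let $X$ be local Kan and let $S\subset T$ be finite contractible simplicial sets. Then $\hom(T,X)\to\hom(S,X)$ is a submersion of manifolds.
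\end{lemma}

\begin{proof}
We may assume that $\hom(S,X)$ is a manifold. Indeed this holds for a point, and the case of a vertex of $S$ then gives it for $S$.

Call $S\subset S'$ an \emph{expansion} if it is a finite composite of push-outs of horn inclusions. For an expansion, $\hom(S',X)\to\hom(S,X)$ is a composite of base changes of the maps \eqref{eq:horn}, so it is a submersion of manifolds.

The small object argument factors $S\to T$ as a directed union of expansions $S\subset S^\infty$ followed by a Kan fibration $p:S^\infty\to T$. Injective weak equivalences lift against Kan fibrations \cite[Chapter I]{gj}, so $p$ has a section $s$ that is the identity on $S$. As $T$ is finite, $s(T)$ lies in an expansion $S'$. Thus $p^*$ identifies $\hom(T,X)$ with the fixed set of the smooth idempotent $e=p^*s^*$ of $\hom(S',X)$.

The fixed set of a smooth idempotent is a submanifold \cite{cartan}. Indeed, in a chart centred at a fixed point, put $a=de(0)$. Then $\varphi=ae+(\id-a)(\id-e)$ satisfies $d\varphi(0)=\id$ and $\varphi e=a\varphi$, so $e$ is linear in the chart $\varphi$. Finally, the composite
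\[
\hom(S',X)\xrightarrow{s^*}\hom(T,X)\to\hom(S,X)
\]
is a submersion and $s^*$ is onto, so the second map is a submersion.
\end{proof}

Let $\D^n$ be the geometric simplex, and let $|S|\subset\D^n$ be the realization of a simplicial subset $S\subset\D[n]$. A \emph{subdivision} of $|S|$ is a finite set $P$ of non-empty convex polytopes with rational vertices, called cells, with the following properties: their union is $|S|$, every face of a cell is a cell, and two cells that meet do so in a common face. There are countably many subdivisions. We order $P$ by inclusion. Its nerve $NP$ is the barycentric subdivision of $P$, so $|NP|\cong|S|$. We write $c(v)$ for the smallest cell containing a point $v$.

Let $f:\D^m\to\D^n$ be a rational affine map and $P$ a subdivision of $\D^n$. The non-empty sets $\sigma\cap f^{-1}(C)$, with $\sigma$ a face of $\D^m$ and $C\in P$, form a subdivision $f^*P$ of $\D^m$. Sending a cell to the smallest cell containing its image gives a monotone map $\bar f:f^*P\to P$, which is characterized by $\bar f(c(v))=c(f(v))$. The preimage of a face of $\D^n$ under $f$ is a face or empty. Hence $(fg)^*P=g^*f^*P$, and then $\overline{fg}=\bar f\bar g$.

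\begin{defi}
The \emph{Kan replacement} of $X$ is
\begin{equation}\label{eq:def}
K(X)_n=\coprod_{P\text{ subdivision of }\D^n}\hom(NP,X),
\qquad f^*(P,x)=(f^*P,\;x\circ N\bar f).
\end{equation}
Its face and degeneracy maps are the maps $f^*$ for the usual affine maps $f$ between simplices.
\end{defi}

For example, $K(X)_0=X_0$. An edge of $K(X)$ is a subdivided interval carrying a zig-zag $\bullet\to\bullet\leftarrow\bullet\to\cdots\leftarrow\bullet$ of edges of $X$, so products and inverses are present from the start.

\begin{lemma}\label{lemma:formula}
For $S\subset\D[n]$ there is a diffeomorphism, compatible with restriction to simplicial subsets of $S$,
\[
\hom(S,K(X))\cong\coprod_{Q\text{ subdivision of }|S|}\hom(NQ,X).
\]
\end{lemma}

\begin{proof}
A map $S\to K(X)$ is a family $(Q_\sigma,x_\sigma)$, indexed by the faces $\sigma$ of $|S|$ and compatible with restriction. A convex subset of $|S|$ lies in a single face, so the $Q_\sigma$ amount to one subdivision $Q$ of $|S|$. Every chain of cells also lies in a single face. Thus $NQ$ is the union of the $NQ_\sigma$, and $NQ_\sigma\cap NQ_{\sigma'}=NQ_{\sigma\cap\sigma'}$. So the $x_\sigma$ amount to one map $NQ\to X$. This bijection only repeats or omits coordinates, so it is smooth in both directions.
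\end{proof}

\begin{prop}\label{prop:kan}
$K$ is a functor from local Kan simplicial manifolds to Kan simplicial manifolds, and $K(X)$ satisfies \textup{(A), (B)} and \textup{(C)}.
\end{prop}

\begin{proof}
Each $NP$ in \eqref{eq:def} triangulates a ball, so $K(X)_n$ is a manifold by Lemma \ref{lemma:contr}. Simplicial operators and morphisms $X\to Y$ act by composition, hence smoothly and functorially.

By Lemma \ref{lemma:formula}, the horn projection on the summand $P$ is the restriction $\hom(NP,X)\to\hom(NQ,X)$, where $Q$ is the part of $P$ in $|\La[n,j]|$. Since $|\La[n,j]|$ is contractible, Lemma \ref{lemma:contr} shows that $\hom(\La[n,j],K(X))$ is a manifold and that the horn projection is a submersion.

For surjectivity, let $\pi:\D^n\to\D^{n-1}$ be the affine map sending the vertex $j$ to the barycentre and the other vertices, in order, to the vertices. It maps $|\La[n,j]|$ bijectively onto $\D^{n-1}$, the facets of the horn going to the cones from the barycentre over the facets of $\D^{n-1}$. A horn $(Q,x)$ therefore gives a subdivision $\pi Q$ of $\D^{n-1}$ with the same poset as $Q$. Put
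\[
u=\pi^*(\pi Q,x)\in K(X)_n .
\]
Let $\delta_i$ be the inclusion of the $i$-th facet, $i\ne j$. Since $\pi$ is injective on the horn, $(\pi\delta_i)^{-1}(\pi C)=\delta_i^{-1}(C)$ for all $C\in Q$. Hence $d_iu=(\pi\delta_i)^*(\pi Q,x)$ is the $i$-th face of $(Q,x)$, and $u$ is a filler.

So $K(X)$ is Kan, which includes (A) and (C). Collapsible sets are finite and contractible, so (B) is Lemma \ref{lemma:contr} applied to $K(X)$.
\end{proof}

The \emph{trivial} subdivision of $\D^n$ consists of its faces, and its nerve is denoted $\sd\D[n]$. Composition with the last vertex map $\max:\sd\D[n]\to\D[n]$ defines a natural simplicial map $\iota:X\to K(X)$. It is an embedding, since evaluation on the chain $\{0\}\subset\{0,1\}\subset\cdots$ is a smooth left inverse on that summand. The next statement completes the proof of Theorem \ref{thm:main}.

\begin{prop}\label{prop:we}
For every connected manifold $U$, the map $C^\infty(U,X)\to C^\infty(U,K(X))$ induced by $\iota$ is a weak homotopy equivalence.
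\end{prop}

\begin{proof}
Formula \eqref{eq:def} makes sense for simplicial sets and commutes with $C^\infty(U,-)$, so we may take $X$ to be a simplicial set. We use two standard facts \cite[Chapter 18]{hirsch}. Homotopy colimits of simplicial sets preserve objectwise weak equivalences. For every simplicial set $Y$, the map $\hocolim_{\D[n]\to Y}\D[n]\to Y$ is a weak equivalence.

Let $u=(P,x)\in K(X)_n$. Let $E(u)$ be the simplicial set whose $k$-simplices are the sequences $(v_0,\dots,v_k)$ of rational points of $\D^n$, that is, the rational affine maps $g:\D^k\to\D^n$. Let $F(u)\subset E(u)$ consist of the sequences with $c(v_0)\subset\dots\subset c(v_k)$. Both are contractible, being nerves of preorders equivalent to a point and to $P$ respectively.

If $g$ lies in $F(u)$, it sends a point whose last non-zero coordinate is the $i$-th into the relative interior of $c(v_i)$. So $g^*P$ is trivial and $g^*u=\iota\big(x(c(v_0),\dots,c(v_k))\big)$. We obtain a commutative diagram, natural in $u$:
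\[
\begin{CD}
\D[n] @>>> E(u) @<<< F(u)\\
@VVuV @VV{g\mapsto g^*u}V @VV{x\circ c}V\\
K(X) @= K(X) @<\iota<< X.
\end{CD}
\]
Take homotopy colimits over all simplices $u$ of $K(X)$. The right column gives a map $b:\hocolim F\to X$, and by the two facts $\iota b$ is a weak equivalence.

Now restrict to the simplices $u=\iota(y)$ with $y:\D[n]\to X$. For these, $F(u)\to X$ factors naturally as $F(u)\xrightarrow{\max\circ c}\D[n]\xrightarrow{y}X$. By the same two facts, the restriction of $b$ to $\hocolim_yF(\iota y)$ is a weak equivalence. So $b$ has a left and a right inverse in the homotopy category. Hence $b$ is a weak equivalence, and so is $\iota$.
\end{proof}

We turn to truncation. For a Kan simplicial manifold $Y$, let $\tau_2(Y)_k$ be $Y_k$ modulo homotopy relative to the $1$-skeleton. This is a Kan complex with unique horn fillers above dimension $2$ \cite[Section 3]{henriques}. Its first levels are $Y_0$, $Y_1$ and $Y_2/{\sim}$, where $u\sim v$ if some $z\in Y_3$ has faces $(s_1d_0u,\,s_1d_1u,\,u,\,v)$. We call $Y_2/{\sim}$ \emph{representable} if it has a manifold structure, necessarily unique, for which the quotient map $q$ is a submersion. As is usual for the arrows of a Lie groupoid, this quotient is not required to be Hausdorff.

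\begin{prop}\label{prop:tau}
If $Y$ is Kan and $Y_2/{\sim}$ is representable, then $\tau=\tau_2(Y)$ is a Lie $2$-groupoid.
\end{prop}

\begin{proof}
For $k\ge2$, a $k$-simplex of $\tau$ is determined by its triangles. So $\tau_k$ is a subset of a power of $Y_2/{\sim}$, and all structure maps are smooth. The horn projections of dimension at most $2$ are surjective submersions, because those of $Y$ are.

The higher horn projections are smooth bijections. By induction on the dimension, it suffices to show that their inverses are smooth. In dimension $3$ this holds because
\[
Y_3\to\hom(\La[3,j],Y)\to\hom(\La[3,j],\tau)
\]
is a surjective submersion, the second map being a base change of $q\times q\times q$. In higher dimensions it holds because a horn contains all the triangles of its simplex.
\end{proof}

This solves the extension problem for local Lie groupoids; compare \cite{lie2}.

\begin{prop}
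If $X$ is a local Lie $1$-groupoid, then $\tau_2(K(X))$ is a Lie $2$-groupoid.
\end{prop}

\begin{proof}
Put $Y=K(X)$. We must show that $Y_2/{\sim}$ is representable. The simplices $z$ in the definition of $\sim$ form the space $\hom(D,Y)$, where $D$ is $\D[3]$ with two faces collapsed to edges. The set $D$ is contractible and the other two faces embed in it. By Lemma \ref{lemma:contr}, the maps $d_2,d_3:\hom(D,Y)\to Y_2$ are open. Hence $q$ is open for the quotient topology.

For each subdivision $Q$ of $|\pD[2]|$, remove one edge $\epsilon$ from the circle $NQ$ to obtain a tree $\Gamma_Q$. Restriction is a submersion
\[
r:Y_2\to\coprod_Q\hom(\Gamma_Q,X),
\]
and it factors as $r=\bar rq$. We claim that every point of $Y_2$ has a neighbourhood on which $r(u)=r(v)$ implies $u\sim v$. Then $\bar r$ is continuous, open and locally injective. So it is a local homeomorphism, and it provides the required charts.

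Fix a point $(P,x)$ with boundary subdivision $Q$, and put $T=NP$. By Lemma \ref{lemma:contr}, restriction of maps to $X$ along
\[
T\times\pD[1]\,\cup\,\Gamma_Q\times\D[1]\ \subset\ T\times\D[1]
\]
has open image. This image contains the restriction of the constant homotopy at $x$. So any two maps $x',x'':T\to X$ that are near $x$ and agree on $\Gamma_Q$ are joined by a homotopy $H$ that is constant on $\Gamma_Q$.

Fillers of $2$-horns in $X$ are unique. Applying this to the two triangles of $\epsilon\times\D[1]$, we see that $H$ is constant on $\epsilon$ too. Thus $H$ factors through the contractible set $T'=(T\times\D[1])\cup_{NQ\times\D[1]}NQ$. The two ends of $T'$ are triangles of $K(T')$ with the same boundary. They are equivalent, since $K(T')$ is a contractible Kan complex by Theorem \ref{thm:main}. Mapping to $K(X)$ gives $(P,x')\sim(P,x'')$.
\end{proof}

We now explain why we did not keep the functor of \cite{zhu}. There $Kan(X)=\bigcup_\beta X^\beta$, where $X^0=X$ and $X^{\beta+1}$ is obtained by attaching a new filler to every horn $\La[k,j]\to X^\beta$ with $(k,j)=(2,1)$ or $k\ge3$. Thus
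\begin{equation}\label{eq:pushout}
X^{\beta+1}_n=X^\beta_n\sqcup\coprod_{k,j}\big(\D[k]_n\setminus\La[k,j]_n\big)\times\hom(\La[k,j],X^\beta),
\end{equation}
which always makes sense for topological spaces.

\begin{prop}\label{prop:example}
There are a Kan simplicial manifold $X$ with $X_1=X_0$ and a collapsible $S$ such that neither $\hom(S,Kan(X))$ nor $Kan(X)_3$ is a manifold.
\end{prop}

\begin{proof}
For $t\in\R$, apply the Dold--Kan correspondence to the complex $\R\xrightarrow{t}\R$ placed in degrees $3$ and $2$. The resulting simplicial vector spaces form a simplicial vector bundle $X$ over $\R$, with $X_0=X_1=\R$. Simplicial vector spaces are Kan complexes, so by induction every horn projection is a surjection of vector bundles. Thus $X$ is Kan. The $3$-simplices all of whose faces vanish form the cross
\[
V=\{(t,a)\in\R^2: ta=0\}.
\]
We show that $V$ is open and closed in both spaces of the statement.

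Since $\hom(\La[2,1],X)=\R$, the space $X^1$ has one new edge $e_t$ at each vertex $t$. Let
\[
S=\D[3]\times\{0\}\,\cup\,\pD[3]\times\D[1].
\]
It is collapsible: start from $\D[3]$ and fill the prisms over the faces of $\pD[3]$ in order of dimension. Consider the maps $S\to X^1$ that send $\D[3]\times\{0\}$ into $X$ and that, on $\pD[3]\times\D[1]$, are the projection to $\D[1]$ followed by some $e_t$. These maps form a copy of $V$. They are singled out by prescribing a summand of \eqref{eq:pushout} for each non-degenerate simplex of $S$, since the parameters $t$ then agree by connectedness. So $V$ is open and closed in $\hom(S,X^1)$, hence in $\hom(S,Kan(X))$.

The prism $\D[3]\times\D[1]$ arises from $S$ by filling four horns of dimension $4$. Each consists of three side tetrahedra of $S$ and the face created by the previous filling, beginning with the bottom face. Given $S\to X^1$, fill these horns by the new simplices of $X^2,\dots,X^5$. By \eqref{eq:pushout} the top face records the last horn, one face of which records the preceding horn, and so on. This identifies $\hom(S,X^1)$ with a subset of $X^5_3$ that is again defined by prescribing summands. So $V$ is open and closed in $Kan(X)_3$.
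\end{proof}

\begin{remark}
This $X$ is invertible in the sense of \cite[Property B]{lie2}, as its three spaces of $2$-horns all equal $X_0$. Reading \eqref{eq:pushout} in sheaves does not help, because the velocities at the origin of curves in $V$ do not form a vector space. The step that fails is \cite[Lemma 2.2]{zhu}: the pieces of the decomposition need not be collapsible, and here one of them contains $\D[3]/\pD[3]$.

The two constructions do have the same homotopy type. The fillers of Proposition \ref{prop:kan} extend $\iota$ to a natural map $Kan(X)\to K(X)$. It is a weak equivalence of the underlying simplicial sets, because $\iota$ and $X\to Kan(X)$ are.
\end{remark}

\section{Universal Properties}

A replacement should respect Morita equivalence, and should not change the Morita class of an object that is already Kan. In \cite[Section 3]{zhu} these properties are treated after $2$-truncation. For $K$ they hold before truncation, and the truncated statements follow.

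\subsection{Morita equivalence}

A morphism $Z\to Y$ of local Kan simplicial manifolds is a \emph{hypercover} if
\begin{equation}\label{eq:match}
\hom(T,Z)\to\hom(B,Z)\times_{\hom(B,Y)}\hom(T,Y)
\end{equation}
is a surjective submersion of manifolds for $(T,B)=(\D[m],\pD[m])$ and all $m\ge0$. For a \emph{hypercover of Lie $2$-groupoids} one asks this for $m=0,1$, and asks for a diffeomorphism when $m=2$. In either setting, two objects are \emph{Morita equivalent} if a third has hypercovers to both.

Let $Z\to Y$ be a hypercover and let $B\subset T$ be finite. Adding one simplex at a time shows that \eqref{eq:match} is a composite of base changes of surjective submersions. So it has smooth local sections, and its base change to any manifold is a surjective submersion of manifolds. Taking $B=\emptyset$, the same holds for $\hom(T,Z)\to\hom(T,Y)$.

\subsection{Lemmas}

\begin{lemma}\label{lemma:hyper}
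If $X\to Y$ is a hypercover of local Kan simplicial manifolds, so is $K(X)\to K(Y)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:formula}, the map to be examined in dimension $m$ is a disjoint union, over the subdivisions $P$ of $\D^m$, of the maps \eqref{eq:match} for $X\to Y$. Here $T=NP$ and $B$ is its boundary. Each target is a base change of $\hom(B,X)\to\hom(B,Y)$ to the manifold $\hom(T,Y)$, so it is a manifold. Hence each of these maps is a surjective submersion.
\end{proof}

Fix a local Kan $X$. For $L\subset S\subset\D[n]$, let $M(S,L)$ be the space of maps $S\to K(X)$ that send $L$ into $\iota(X)$.

\begin{lemma}\label{lemma:pairs}
If $S'\subset S$ are contractible, then $M(S,L)\to M(S',L\cap S')$ is a submersion of manifolds.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:formula}, $M(S,L)$ is the disjoint union of the spaces $\hom(NQ\cup_{\sd L}L,X)$, where $Q$ runs over the subdivisions of $|S|$ that are trivial on $|L|$. The map $\max:\sd L\to L$ is a weak equivalence \cite{kan}, so each $NQ\cup_{\sd L}L$ is contractible. The corresponding set for $S'$ is a contractible simplicial subset of it. Now apply Lemma \ref{lemma:contr}.
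\end{proof}

\begin{lemma}\label{lemma:morita}
If $X$ is Kan, then $X$ and $K(X)$ are Morita equivalent.
\end{lemma}

\begin{proof}
We use the mapping path space of $\iota$; compare \cite{bg,rz}. It is
\[
Z_n=M(\D[n]\times\D[1],\,\D[n]\times\{0\}),
\]
where $\D[n]\times\D[1]$ is viewed inside $\D[2n+1]$. Since $\iota$ is a weak equivalence of Kan complexes, Brown's factorization lemma \cite{brown} says that $Z$ is a Kan complex and that its projections to $X$ and $K(X)$ are trivial fibrations. So the maps \eqref{eq:horn} for $Z$, and the maps \eqref{eq:match} for the two projections, are surjective.

In dimension $n$, these maps are the restrictions to $\La[n,j]\times\D[1]$ and to $\pD[n]\times\D[1]\cup\D[n]\times\{i\}$ for $i=0,1$. All these sets are contractible, so the maps are submersions by Lemma \ref{lemma:pairs}.
\end{proof}

\begin{lemma}\label{lemma:trunc}
Let $Z\to Y$ be a hypercover of Kan simplicial manifolds. If one of $Z_2/{\sim}$ and $Y_2/{\sim}$ is representable, then so is the other, and $\tau_2(Z)\to\tau_2(Y)$ is a hypercover of Lie $2$-groupoids.
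\end{lemma}

\begin{proof}
Write $\partial Z=\hom(\pD[2],Z)$, and likewise for $Y$. Triangles and tetrahedra of $Y$ lift to $Z$ with prescribed boundary. So, as sets,
\begin{equation}\label{eq:quot}
Z_2/{\sim}\;=\;\partial Z\times_{\partial Y}(Y_2/{\sim}).
\end{equation}
Suppose that $Y_2/{\sim}$ is representable. Then the right side is a manifold, and both maps in $Z_2\to\partial Z\times_{\partial Y}Y_2\to Z_2/{\sim}$ are surjective submersions. So $Z_2/{\sim}$ is representable and \eqref{eq:quot} is a diffeomorphism. With Proposition \ref{prop:tau}, this gives the last assertion.

Conversely, suppose that $Z_2/{\sim}$ is representable. Then $\partial Z\times_{\partial Y}Y_2\to Z_2/{\sim}$ is a surjective submersion. Work over an open subset of $\partial Y$ on which $\partial Z\to\partial Y$ has a smooth section $s$. The idempotent $(b,y)\mapsto(s(\partial y),y)$ descends to a smooth idempotent of $Z_2/{\sim}$, whose fixed set is $Y_2/{\sim}$ by \eqref{eq:quot}. As in Lemma \ref{lemma:contr}, this set is a manifold. The map $Y_2\to Y_2/{\sim}$ is a retract of a submersion, hence a submersion. These local structures agree on overlaps by uniqueness.
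\end{proof}

Applying Lemma \ref{lemma:trunc} to the hypercovers of Lemmas \ref{lemma:morita} and \ref{lemma:hyper} gives the counterparts of \cite[Lemmas 3.6 and 3.11]{zhu}. For the first, note that $\tau_2(W)=W$ for a Lie $2$-groupoid $W$.

\begin{cor}
If $W$ is a Lie $2$-groupoid, then $\tau_2(K(W))$ is a Lie $2$-groupoid in the Morita class of $W$. If $X\to Y$ is a hypercover of local Kan simplicial manifolds and $K(X)_2/{\sim}$ is representable, then $\tau_2(K(X))\to\tau_2(K(Y))$ is a hypercover of Lie $2$-groupoids. \qed
\end{cor}

\begin{remark}
One can also make $X$ open and closed in its replacement, as it is in \eqref{eq:pushout}. Put $K'(X)_n=\coprod_LM(\D[n],L)$, where $L\subset\D[n]$ contains all vertices, and let simplicial operators act on $L$ by preimage. By Lemma \ref{lemma:pairs}, $K'(X)$ is local Kan. Forgetting $L$ gives a map $K'(X)\to K(X)$ that is bijective on vertices and lifts against $\pD[n]\subset\D[n]$ for $n\ge1$, by keeping the same $L$. So $K'$ also satisfies Theorem \ref{thm:main}, and $X_n$ is the summand $L=\D[n]$.
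\end{remark}

\end{document}
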